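\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}[1]{\mathbf{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tors}{Tors}

\title{Equivariant K-homology and K-theory\\ for all subgroups of $\Z^2\rtimes GL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine both sides of the Baum-Connes assembly map, torsion included, for every discrete subgroup $G$ of $\R^2\rtimes GL_2(\Z)$, and in particular for every subgroup of $\Z^2\rtimes GL_2(\Z)$. Flores, Pooya and Valette treated three of these groups. The ranks are given by a closed formula. The torsion of $K_0$ is an elementary abelian $2$-group, whose rank we compute; it is unbounded among subgroups of finite index. The torsion of $K_1$ is that of the abelianization of $G$ modulo the finite-order elements of $G$. We also construct explicit classes in $K_1$, among them a generator of $K_1(C^*_r(\Z^2\rtimes SL_2(\Z)))$.
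\end{abstract}

\section{Introduction}

A countable group $G$ is said to satisfy the \emph{Baum-Connes conjecture} (BC) when the assembly maps
$$\mu_j^G:K_j^G(\underline EG)\longrightarrow K_j(C^*_r(G)),\qquad j=0,1,$$
are bijective \cite{BCH}. BC holds for amenable groups \cite{HK}, and it passes from the stabilizers to a group acting on a tree \cite{OO}. It therefore holds for all subgroups of $GA=\Z^2\rtimes GL_2(\Z)$. This does not tell us which abelian groups are being identified.

Flores, Pooya and Valette \cite{FPV} found them for $GA$, for $SA=\Z^2\rtimes SL_2(\Z)$ and for $\Z^2\rtimes\Gamma(2)$, where $\Gamma(n)\subset SL_2(\Z)$ is the principal congruence subgroup of level $n$. For $SA$ the right-hand side is due to Walters \cite{Wa}. Computations are also available for the wallpaper groups \cite{Ya,LS,Fl}, for the groups $\Z^2\rtimes\Z$ \cite{Is,BCHL}, and for certain groups $\Z^2\rtimes F_2$ \cite{Zu}. The description of a generator of $K_1$ for $SA$ was left open in \cite{FPV}.

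Here we treat all discrete subgroups $G$ of $\R^2\rtimes GL_2(\Z)$. We do not ask that $G$ be finitely generated, or a semi-direct product. Up to conjugacy, this class contains every discrete group of affine transformations of the plane that fails the Haagerup property.\footnote{If the translation subgroup has rank $1$, the group is solvable. If it is trivial, the group embeds in $GL_2(\R)$ and has the Haagerup property by \cite{GHW}. If it has rank $2$, the linear parts preserve a lattice.}

We write $C_n$ and $D_n$ for the cyclic and dihedral groups of orders $n$ and $2n$, and $\eps$ for minus the identity matrix. Let $\ell(g)$ be the linear part of $g$, and put
$$H=\ell(G),\qquad L=G\cap\R^2,\qquad N=\{g\in G:\ell(g)=\pm1\},\qquad \bar H=G/N\subset PGL_2(\Z).$$
A \emph{half-turn} is an element with linear part $\eps$. A \emph{reflection} is an involution whose linear part has determinant $-1$. The group $G$ acts on the set $P$ of $N$-conjugacy classes of half-turns, which is empty if $\eps\notin H$ and has $2^{\rk L}$ elements otherwise. We use the following invariants.

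\begin{enumerate}
\item The groups $W_i$ are the preimages in $G$ of the non-trivial maximal finite subgroups of $\bar H$, one for each conjugacy class. They are finite, frieze or wallpaper groups. We put $r=\dim H_1(H;\Q)$.
\item $q=1+c+d+\eta$. Here $c=|P/G|$ is the number of conjugacy classes of half-turns, and $d$ is the rank of the coinvariants $L_H$. We put $\eta=1$ if $\rk L=2$ and $H\subset SL_2(\Z)$, and $\eta=0$ otherwise.
\item $m$ is the number of conjugacy classes of subgroups $D_4$ in $H$. A half-turn is \emph{special} if it is a product of two commuting reflections that are conjugate in $G$. The number of conjugacy classes of special half-turns is $c_0$.
\item $\delta=1$ if the three conditions below hold, and $\delta=0$ otherwise:
\begin{enumerate}
\item[(i)] $\rk L=2$ and $H\not\subset SL_2(\Z)$;
\item[(ii)] every $W_i$ with $\ell(W_i)\not\subset SL_2(\Z)$ has an orbit of odd size in $P$;
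\item[(iii)] every $G$-orbit of odd size in $P$ consists of special classes.
\end{enumerate}
\item $A(G)$ is the abelianization of $G/G_{\rm tor}$, where $G_{\rm tor}$ is generated by the elements of finite order.
\end{enumerate}

Two subgroups of $PGL_2(\Z)=D_2*_{C_2}D_3$ behave differently from the others: the whole group, and the normal closure $\Pi=D_3*_{C_2}D_3$ of $D_3$, which has index $2$. If $\bar H$ is one of them we call $G$ \emph{exceptional}, and we write $E\subset G$ for the preimage of the amalgamated subgroup $C_2$.

\begin{Thm}\label{main}
For every discrete subgroup $G$ of $\R^2\rtimes GL_2(\Z)$,
\begin{align*}
K_0^G(\underline EG)\cong K_0(C^*_r(G))&\cong\Z^{n_0}\oplus(\Z/2)^{m-c_0+\delta},\\
K_1^G(\underline EG)\cong K_1(C^*_r(G))&\cong\Z^{n_1}\oplus\Tors A(G),
\end{align*}
where
$$n_j=q+(r-1)k_{1-j}+\sum_i\nu_j(W_i)-\nu_j(E).$$
The last term is present only when $G$ is exceptional. The integers $k_j$ and $\nu_j$ are given in Table \ref{nu}.
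\end{Thm}

Infinite exponents stand for countable direct sums, and $\infty\cdot0=0$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l}
$N$&$(k_0,k_1)$&possible groups $W$, each followed by $(\nu_0(W),\nu_1(W))$\\ \hline
$1$&$(1,0)$&$C_2\ (1,0)$,\quad $C_3\ (2,0)$,\quad $D_3\ (2,0)$\\
$C_2$&$(2,0)$&$D_2\ (2,0)$,\quad $C_4\ (2,0)$,\quad $C_6\ (4,0)$,\quad $D_4\ (3,0)$,\quad $D_6\ (4,0)$\\
$\Z$&$(1,1)$&$\Z\ (0,0)$,\quad $\Z\times C_2\ (1,1)$,\quad $D_\infty\ (3,0)$\\
$D_\infty$&$(3,0)$&$D_\infty\ (1,1)$,\quad $D_\infty\times C_2\ (3,0)$\\
$\w{p1}$&$(2,2)$&$\w{cm}\ (2,2)$,\quad $\w{pm}\ (3,3)$,\quad $\w{pg}\ (1,1)$,\\
&&$\w{p3}\ (8,0)$,\quad $\w{p3m1}\ (6,2)$,\quad $\w{p31m}\ (6,2)$\\
$\w{p2}$&$(6,0)$&$\w{cmm}\ (2,2)$,\quad $\w{pmm}\ (4,1)$,\quad $\w{pmg}\ (1,4)$,\quad $\w{pgg}\ (0,3)$,\\
&&$\w{p4}\ (4,1)$,\quad $\w{p6}\ (6,2)$,\quad $\w{p4m}\ (5,2)$,\quad $\w{p4g}\ (3,3)$,\quad $\w{p6m}\ (5,3)$
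\end{tabular}
\caption{Contributions to the ranks. In the exceptional case, $E$ is the first group listed for $N$.}\label{nu}
\end{table}

Here are some values. The first three lines are the results of \cite{FPV}, and the others are derived in Section \ref{examples}.

\begin{center}
\begin{tabular}{l|c|c}
Group&$K_0$&$K_1$\\ \hline
$SA$&$\Z^{14}$&$\Z$\\
$GA$&$\Z^{11}$&$0$\\
$\Z^2\rtimes\Gamma(2)$&$\Z^6$&$\Z^{12}$\\
$\Z^2\rtimes\Gamma(n)$, $n\ge3$, with $r=1+|SL_2(\Z/n)|/12$&$\Z^{2r}$&$\Z^{2r}\oplus(\Z/n)^2$\\
$\Z^2\rtimes\ker(GL_2(\Z)\to GL_2(\Z/2))$&$\Z^{17}$&$\Z^2$\\
a non-split subgroup of index $8$ in $GA$&$\Z^{10}\oplus\Z/2$&$0$
\end{tabular}
\end{center}

Our second result concerns generators. An element $g\in G$ has a class $[g]\in K_1(C^*_r(G))$. If $g$ commutes with an involution $z$, we also have the class
$$[z;g]=\Big[\frac{1+z}2+\frac{1-z}2\,g\Big].$$
Let $U$ be the subgroup generated by all classes $[g]$ and $[z;g]$. For $G=\Z^2\rtimes H$ with $H\subset SL_2(\Z)$, Section \ref{generators} attaches to $h\in H$ a further class $[\Theta;h]$, given by the action of $h$ on a theta line bundle.

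\begin{Thm}\label{gens}
\begin{enumerate}
\item[(a)] For every $G$ as in Theorem \ref{main}, the group $K_1(C^*_r(G))/U$ is free abelian of rank $\dim H_3(G;\Q)$.
\item[(b)] Let $G=\Z^2\rtimes H$ with $H\subset SL_2(\Z)$, and let $(t_k)$ be elements of $H$ giving a basis of $A(H)\cong\Z^r$. Then the classes $[\Theta;t_k]$ form a basis of a complement of $U$. If $\eps\in H$, then $U$ has a basis made of the $[t_k]$ and the $[z;g]$, where $z$ runs over the half-turns up to conjugacy and $g$ over a basis of $A(Z_G(z))$.
\item[(c)] The group $K_1(C^*_r(SA))\cong\Z$ is generated by $[u\eps;T]$, where $u=(1,0)\in\Z^2$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\end{enumerate}
\end{Thm}

As in \cite{FPV} and \cite{Wa}, we start from an action on a tree. Three steps replace the computation of Smith normal forms.
\begin{itemize}
\item Unless $G$ is exceptional, the tree can be chosen so that all edge stabilizers equal $N$.
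\item For a vertex stabilizer $W$, we show that the image of $K_0(C^*(N))$ is a direct summand of $K_0(C^*(W))$, except when the point group is $D_4$.
\item The torsion of $K_0$ then comes from a few classes that can be halved in several ways, and it is found by linear algebra over $\Z/2$.
\end{itemize}
The ranks alone could also be obtained from the equivariant Chern character (see \cite{MV}). For the integral statement it is not enough to compute Bredon homology, because the Atiyah-Hirzebruch spectral sequence does not always degenerate (Example \ref{d3}).

The computation of the groups is complete, but that of generators is not. We do not give a basis of $K_0$ in general, and we give unitaries generating $K_1/U$ only in the situation of Theorem \ref{gens}(b).

Section 2 collects preliminaries and Section 3 studies the stabilizers. Theorems \ref{main} and \ref{gens} are proved in Sections 4 and 5. Section 6 contains applications and examples.

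\section{Preliminaries}

Throughout, $G$ is as in Theorem \ref{main}, and $K_j(\Gamma)$ is short for $K_j(C^*_r(\Gamma))$. We call a subgroup $W$ \emph{Euclidean} if $N\subset W\subset G$ and $W/N$ is finite. Such a group is a discrete group of isometries for some Euclidean metric on $\R^2$. The classification of these groups shows that Table \ref{nu} lists all possibilities for $N$ and for $W\neq N$.

\subsection{BC and groups acting on trees}

Let $G$ act without inversion on a tree $X$, with Euclidean stabilizers. A \emph{coefficient system} $\mathcal M$ assigns an abelian group $\mathcal M(W)$ to each Euclidean subgroup, covariantly for inclusions and for conjugation by $G$, with $W$ acting trivially on $\mathcal M(W)$. We write $H_1(X;\mathcal M)$ and $H_0(X;\mathcal M)$ for the kernel and cokernel of the boundary map
$$\bigoplus_{e\in G\backslash X^1}\mathcal M(G_e)\longrightarrow\bigoplus_{x\in G\backslash X^0}\mathcal M(G_x).$$
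If $M$ is an $\bar H$-module, then $W\mapsto M_W$ is a coefficient system. Its $H_0$ is $M_G$, since $X$ is connected. If $M=\Z[\Omega]$ is a permutation module, the complex is the cellular chain complex of the graph $G\backslash(X\times\Omega)$.

The stabilizers are amenable, so the results of Pimsner \cite{Pi} and Oyono-Oyono \cite{OO} apply; see also \cite[Proposition 2.1]{FPV}.

\begin{Thm}\label{pimsner}
The group $G$ satisfies BC with coefficients, and there are exact sequences
\begin{equation}\label{seq}
0\to H_0(X;K_j)\to K_j(G)\xrightarrow{\ \partial\ }H_1(X;K_{1-j})\to0 .
\end{equation}
The assembly maps identify them with the Mayer-Vietoris sequence in equivariant K-homology.
\end{Thm}

In particular (\ref{seq}) is natural for the inclusion of a subgroup acting on an invariant subtree.

\subsection{Subgroups of $PGL_2(\Z)$ as free products}

For subgroups of $PSL_2(\Z)$, the next lemma is Kurosh's theorem. The general case is an exercise in Bass-Serre theory \cite{Se}, for which we claim no originality.

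\begin{Lem}\label{tree}
If $G$ is not exceptional, the $W_i$ can be chosen so that $\bar H$ is the free product of the groups $W_i/N$ and of a free group of rank $r$.
\end{Lem}

\begin{proof}
The Bass-Serre tree of $D_2*_{C_2}D_3$ is the barycentric subdivision of a cubic tree. Call an edge \emph{singular} if its stabilizer in $\bar H$ is non-trivial. Since $D_2$ is abelian, the two halves of an edge of the cubic tree have the same stabilizer. Call a trivalent vertex \emph{full} if $\bar H$ contains its stabilizer $D_3$. Two distinct involutions generate $D_3$, so a trivalent vertex that is not full lies on at most one singular edge.

The stabilizers of two neighbours in the cubic tree generate $\Pi$. As $\Pi\not\subset\bar H$, no two full vertices are neighbours. Hence each component of the union of the singular edges is an edge of the cubic tree or a tripod. Collapsing these components gives an $\bar H$-tree with trivial edge stabilizers and finite vertex stabilizers. So $\bar H$ is a free product of finite groups and a free group. The non-trivial finite factors represent the conjugacy classes of non-trivial maximal finite subgroups, and the rank of the free factor is $\dim H_1(\bar H;\Q)=r$.
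\end{proof}

We now fix the tree $X$.
\begin{itemize}
\item If $G$ is not exceptional, $G\backslash X$ has a central vertex with group $N$. It carries $r$ loops and, for each $i$, an edge leading to a vertex with group $W_i$. All edge groups are $N$.
\item If $G$ is exceptional, $X$ is the tree of $G=W_1*_EW_2$, where $W_2/N\cong D_3$. Then $r=0$, and $(E,W_2)$ is one of
$$(C_2,D_3),\quad(D_2,D_6),\quad(\w{cm},\w{p3m1}),\quad(\w{cm},\w{p31m}),\quad(\w{cmm},\w{p6m}).$$
\end{itemize}

\subsection{Bredon homology and wallpaper groups}

Let $R$ be the complex representation ring functor. If $\underline E\Gamma$ has a model of dimension at most $3$, there is a natural exact sequence \cite[Theorem 5.29]{MV}
\begin{equation}\label{mislin}
0\to H_1^{\mathfrak F}\to K_1^\Gamma(\underline E\Gamma)\to H_3^{\mathfrak F}\to H_0^{\mathfrak F}\to K_0^\Gamma(\underline E\Gamma)\to H_2^{\mathfrak F}\to0,
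\end{equation}
where $H_k^{\mathfrak F}=H_k^{\mathfrak F}(\underline E\Gamma;R)$ is Bredon homology.

Table \ref{wall} recalls the K-theory of the wallpaper groups, due to Yang \cite{Ya} and L\"uck-Stamm \cite{LS}. It also records the sizes of the $W$-orbits in $P$, and the invariant $q$ of the Introduction for the group $W$.

\begin{table}[ht]
\centering
\begin{tabular}[t]{c|c|c|c|c}
$W$&$K_0$&$K_1$&orbits&$q$\\ \hline
$\w{p1}$&$\Z^2$&$\Z^2$&--&4\\
$\w{pg}$&$\Z$&$\Z\oplus\Z/2$&--&2\\
$\w{cm}$&$\Z^2$&$\Z^2$&--&2\\
$\w{pm}$&$\Z^3$&$\Z^3$&--&2\\
$\w{p3}$&$\Z^8$&$0$&--&2\\
$\w{p3m1}$&$\Z^5$&$\Z$&--&1\\
$\w{p31m}$&$\Z^5$&$\Z$&--&1\\
$\w{p2}$&$\Z^6$&$0$&1,1,1,1&6
\end{tabular}\quad
\begin{tabular}[t]{c|c|c|c|c}
$W$&$K_0$&$K_1$&orbits&$q$\\ \hline
$\w{p4}$&$\Z^9$&$0$&1,1,2&5\\
$\w{p6}$&$\Z^{10}$&$0$&1,3&4\\
$\w{pmm}$&$\Z^9$&$0$&1,1,1,1&5\\
$\w{cmm}$&$\Z^6$&$0$&1,1,2&4\\
$\w{pmg}$&$\Z^4$&$\Z$&2,2&3\\
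$\w{pgg}$&$\Z^3$&$\Z/2$&2,2&3\\
$\w{p4m}$&$\Z^9$&$0$&1,1,2&4\\
$\w{p4g}$&$\Z^6$&$0$&2,2&3\\
$\w{p6m}$&$\Z^8$&$0$&1,3&3
\end{tabular}
\caption{The wallpaper groups.}\label{wall}
\end{table}

The other Euclidean groups are elementary. The pair $(K_0,K_1)$ is $(R(W),0)$ for finite $W$, it is $(\Z,\Z)$ for $\Z$, and it is $(\Z^3,0)$ for $D_\infty=C_2*C_2$. Taking a product with $C_2$ doubles both groups. Thus \emph{$K_0(W)$ is free abelian of finite rank for every Euclidean $W$}. Note that $k_j=\rk K_j(N)$.

\section{K-theory for the stabilizers}

\subsection{Explicit K-theory of $C^*_r(N)$}

For a half-turn $z$ put $y_z=[\frac{1-z}2]$. This depends only on the class of $z$ in $P$. Set
$$\sigma=\sum_{z\in P}y_z\in K_0(N).$$
We keep the same names for the images of these classes in the K-theory of larger groups.

Identify the dual of $\Z^2$ with $\R^2/\Z^2$ through the pairing $e^{2\pi i\,n\wedge x}$, where $n\wedge x=n_1x_2-n_2x_1$. The classical \emph{theta bundle} $\Theta$ on this torus has as sections the continuous functions $f:\R^2\to\mathbb C$ such that
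\begin{equation}\label{theta}
f(x+n)=(-1)^{n_1+n_2+n_1n_2}\,e^{\pi i\,n\wedge x}f(x)\qquad(n\in\Z^2).
\end{equation}
It has degree $1$ for a suitable orientation. The sign in (\ref{theta}) is $+1$ exactly when $n\in2\Z^2$. Hence $SL_2(\Z)$ acts on $\Theta$ by $f\mapsto f\circ h^{-1}$.

\begin{Lem}\label{KN}
If $\rk L\le1$, then $[1]$ and the $y_z$ $(z\in P)$ form a basis of $K_0(N)$. If $\rk L=2$, they can be completed to a basis by one element $F$ such that, for $g\in G$,
$$gF=F\ \text{ if }\det\ell(g)=1,\qquad gF=\sigma-F\ \text{ if }\det\ell(g)=-1 .$$
Moreover $K_1(N)=L$ if $\eps\notin H$, and $K_1(N)=0$ otherwise.
\end{Lem}

\begin{proof}
Only the existence of $F$ needs proof. Choose a basis of $L$. The Bott class $\beta=[\Theta]-[1]\in K_0(L)$ satisfies $g\beta=\det\ell(g)\,\beta$. If $N=L$ we take $F=\beta$.

Now let $N=\w{p2}=\Z^2\rtimes\langle\eps\rangle$. Then $K_0(N)$ is the $\langle\eps\rangle$-equivariant K-theory of the dual torus. By \cite[Theorem 3.5 and Example 3.7(a)]{ELPW}, the class $[1]$, the four $y_z$ and any class of degree $1$ form a basis. To a class we attach its rank, its degree, and the traces of $\eps$ at the four fixed characters $\xi$, the trivial one first:
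\begin{align*}
[1]&\mapsto(2,0;0,0,0,0),& y_{n\eps}&\mapsto(1,0;(-\xi(n))_\xi),\\
\beta&\mapsto(0,2;0,0,0,0),& [\Theta]&\mapsto(1,1;1,-1,-1,-1).
\end{align*}
Here $\beta$ is induced from $L$, and $\Theta$ carries the action of $\eps$ defined above. The images of $[1]$, the $y_z$ and $[\Theta]$ are linearly independent, so these invariants determine a class. The element
$$F=[\Theta]+\sigma-y_\eps-[1]$$
has invariants $(2,1;-2,0,0,0)$, while $\sigma\mapsto(4,0;-4,0,0,0)$. Therefore $2F=\beta+\sigma$. As $\sigma$ is $G$-invariant and $K_0(N)$ is torsion-free, the formulas follow.
\end{proof}

Put $M_j=K_j(N)\otimes\Q$ and, for $N\subset\Gamma\subset G$, put $q_j(\Gamma)=\dim(M_j)_\Gamma$. By Lemma \ref{KN} we have $q_0=1+c+\eta$ and $q_1=d$, these invariants being taken for $\Gamma$. So
\begin{equation}\label{q}
q(\Gamma)=q_0(\Gamma)+q_1(\Gamma).
\end{equation}
If $W$ is Euclidean, the composite of $K_j(N)\to K_j(W)$ with restriction to $N$ is $\sum_{g\in W/N}g$. Consequently
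\begin{equation}\label{transfer}
(M_j)_W\longrightarrow K_j(W)\otimes\Q\quad\text{is injective.}
\end{equation}

\subsection{The inclusion $N\subset W$ in degree $0$}

We define coefficient systems $Y\subset J\subset S\subset K_0$ as follows. The group $Y(W)$ is generated by $[1]$ and the $y_z$. The group $J(W)$ is the image of $K_0(N)$. The group $S(W)$ is the smallest direct summand of $K_0(W)$ containing $J(W)$. By (\ref{transfer}),
$$Y(W)=\Z[1]\oplus\Z[P/W].$$
If $\rk L\le1$ then $J=Y$. If $\rk L=2$ then $J(W)/Y(W)$ is generated by $F$, and $2F=\sigma$ in $K_0(W)$ when $\ell(W)\not\subset SL_2(\Z)$. Since $K_0(W)$ is torsion-free, we get for $\rk L=2$:
\begin{equation}\label{JY}
J(W)/Y(W)=\begin{cases}\Z&\text{if }\ell(W)\subset SL_2(\Z),\\
\Z/2&\text{if }\ell(W)\not\subset SL_2(\Z)\text{ and $W$ has an orbit of odd size in }P,\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{Lem}\label{half}
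Let $z=ss'$ be a half-turn, where $s,s'$ are commuting reflections that are conjugate in a subgroup $\Gamma\subset G$. Then $y_z\in2K_0(\Gamma)$, and $\ell(\Gamma)$ contains a copy of $D_4$.
\end{Lem}

\begin{proof}
Put $e=\frac{1+s}2$ and $e'=\frac{1+s'}2$. Then $\frac{1-z}2=(e-ee')+(e'-ee')$ and $[e]=[e']$, so $y_z=2[e-ee']$. If $gsg^{-1}=s'$, then $\ell(g)$ exchanges the two eigenlines of $\ell(s)$. So $\ell(g)$ and $\ell(s)$ permute the four primitive integer vectors on these lines, and they generate a group $D_4$.
\end{proof}

The cases $\w{p3}$, $\w{p4}$, $\w{p6}$ of the next result were obtained by Walters \cite{Wa} by a different method.

\begin{Prop}\label{sat}
Let $W$ be Euclidean. If $\ell(W)\not\cong D_4$, then $S(W)=J(W)$. If $\ell(W)\cong D_4$, then $S(W)/J(W)$ has order $2$, and it is generated by an element $x_W$ with $2x_W=y_z$ for a special half-turn $z$.
\end{Prop}

\begin{proof}
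We may assume $W\ne N$.

\emph{Case 1: $\eps\notin H$ and $W\neq\w{p3}$.} If $\rk L=2$ then $W$ does not preserve orientation, so $F=0$ in $K_0(W)$. Thus $J(W)=\Z[1]$ whatever the rank of $L$. The trivial representation splits this subgroup off.

\emph{Case 2: $W=\w{p3}$, or $\eps\in H$ and $W/N$ is cyclic.} We use a standard mapping torus argument (compare \cite[\S10]{Bl}). Let $gN$ generate $W/N$, let $n$ be its order, and put $\zeta=e^{2\pi i/n}$. Let $\alpha$ be the automorphism of $C^*(W)$ that multiplies the elements of $g^kN$ by $\zeta^k$. Consider
$$\widetilde W=\{(w,k)\in W\times\Z:w\in g^kN\}\cong N\rtimes\Z .$$
Inside $C^*(W\times\Z)=C(S^1,C^*(W))$, the algebra $C^*(\widetilde W)$ consists of the functions with $f(\zeta t)=\alpha(f(t))$. It is the mapping torus of $\alpha$. So the image of $K_0(\widetilde W)\to K_0(W)$, given by evaluation at $1$, is $\ker(1-\alpha_*)$.

In the present case $g$ has no non-zero fixed vector in $K_1(N)$. By the Pimsner-Voiculescu sequence \cite{PV}, the map $K_0(N)\to K_0(\widetilde W)$ is onto. Hence $J(W)=\ker(1-\alpha_*)$, which is a direct summand since $K_0(W)$ is free.

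\emph{Case 3: $W$ is one of $D_4$, $D_6$, $\w{p6m}$, $\w{p4m}$, $\w{p4g}$.} Write $\w{p6m}=\Z^2\rtimes D_6$ and $\w{p4m}=\Z^2\rtimes D_4$, with $D_4$ acting by signed permutations of the basis $u,v$ of $\Z^2$. Write
$$\w{p4g}=\langle\rho,s\mid\rho^4=s^2=z^2=1\rangle,\qquad\text{where } z=s\cdot\rho s\rho^{-1}.$$
The relation $2F=\sigma$ reads
$$2F=y_\eps+3y_{u\eps},\qquad 2F=y_\eps+y_{uv\eps}+2y_{u\eps},\qquad 2F=2y_{\rho^2}+2y_z$$
for $\w{p6m}$, $\w{p4m}$ and $\w{p4g}$ respectively. Lemma \ref{half} applies to $z\in\w{p4g}$ and to the centre of any subgroup $D_4$, in particular to $\eps,uv\eps\in\w{p4m}$. So the classes in the table below exist in $K_0(W)$. By the relations above, their span is $J(W)$ for $D_6$ and $\w{p6m}$. For the three other groups their span contains $J(W)$ with index $2$, and the last class, which we call $x_W$, is not in $J(W)$.

It remains to see that the span is a direct summand. A finite-dimensional representation of $W$ defines a homomorphism $K_0(W)\to\Z$, sending a projection to its rank. We use the trivial representation $1$, the two-dimensional representation $\ell$, and the following ones:
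\begin{itemize}
\item a character $\chi$ of $D_6$ with $\chi(\eps)=-1$;
\item the character $\psi(n,h)=(-1)^{n_1+n_2}$ of $\w{p4m}$;
\item the character $\varphi$ of $\w{p4g}$ with $\varphi(\rho)=i$ and $\varphi(s)=1$;
\item the permutation representation $\lambda$ given by the affine action on $\Z^2/2\Z^2$.
\end{itemize}
\begin{center}\small
\begin{tabular}{c|l|l}
$W$&classes&values of the representations on the classes\\ \hline
$D_6$&$[1],\ y_\eps$&$1:(1,0)$,\quad $\chi:(1,1)$\\
$D_4$&$[1],\ \frac12y_\eps$&$1:(1,0)$,\quad $\ell:(2,1)$\\
$\w{p6m}$&$[1],\ y_\eps,\ \frac12(y_{u\eps}-y_\eps)$&$1:(1,0,0)$,\quad $\chi:(1,1,0)$,\quad $\lambda:(4,0,1)$\\
$\w{p4g}$&$[1],\ y_{\rho^2},\ \frac12y_z$&$1:(1,0,0)$,\quad $\varphi:(1,1,0)$,\quad $\ell:(2,2,1)$\\
$\w{p4m}$&$[1],\ y_{u\eps},\ \frac12y_{uv\eps},\ \frac12y_\eps$&$1:(1,0,0,0)$,\quad $\psi:(1,1,0,0)$,\\
&&$\lambda:(4,2,1,0)$,\quad $\ell:(2,2,1,1)$
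\end{tabular}
\end{center}
In each case the values form a unitriangular matrix, so the span is a direct summand.
\end{proof}

\subsection{Degree $1$}

A unitary of finite order has trivial class in $K_1$. So $g\mapsto[g]$ defines a homomorphism $A(W)\to K_1(W)$.

\begin{Prop}\label{K1}
For Euclidean $W$, the map $A(W)\to K_1(W)$ is injective. Its cokernel is zero unless $W$ is one of $\Z\times C_2$, $\w{pm}$, $\w{cm}$, $\w{pmg}$, $\w{p3m1}$, $\w{p31m}$. For these groups the cokernel is free on the classes $[s;g_s]$, where $s$ runs over the reflections up to conjugacy and $Z_W(s)=\langle s\rangle\times\langle g_s\rangle$.
\end{Prop}

\begin{proof}
For any discrete group $W$ of isometries of the plane, (\ref{mislin}) gives a natural isomorphism $K_1(W)\cong H_1^{\mathfrak F}(\R^2;R)$. Write $R=\Z\oplus\widetilde R$, where $\Z$ is spanned by the regular representation and $\widetilde R$ by the non-trivial irreducible ones. Induction preserves both summands, so
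$$K_1(W)=H_1(W\backslash\R^2)\oplus H_1^{\mathfrak F}(\R^2;\widetilde R).$$
By Armstrong's theorem \cite{Ar}, $\pi_1(W\backslash\R^2)=W/W_{\rm tor}$. So the first summand is $A(W)$. Naturality for infinite cyclic subgroups shows that its inclusion is $g\mapsto[g]$, up to a universal sign.

The $2$-cells have trivial stabilizers, so the second summand is the group of $1$-cycles with coefficients in $\widetilde R$. It is free. It vanishes if $W$ is torsion-free or if $K_1(W)$ is finite, and this leaves the six groups of the statement.

In these groups, the stabilizer of a point on a mirror is $C_2$ or $D_3$, so the reflections in it are conjugate within it. Hence the mirrors project to disjoint circles in $W\backslash\R^2$, one for each conjugacy class of reflections $s$. This circle is the mirror of $s$ modulo $Z_W(s)\cong C_2\times\Z$. Each of its edges carries the group $\widetilde R(C_2)=\Z\cdot\mathrm{sgn}$, on which induction is injective. All other edges carry $0$. So the fundamental cycles of the circles form a basis. The cycle belonging to $s$ comes from a generator of $K_1(Z_W(s))/A(Z_W(s))\cong\Z$, and $[s;g_s]$ is such a generator.
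\end{proof}

We thus have coefficient systems $Q_0=K_0/S$ and $Q_1=K_1/A$, whose values are free abelian groups.

\begin{Prop}\label{Q}
For $j=0,1$ we have $H_1(X;Q_j)=0$, and $H_0(X;Q_j)$ is free abelian.
\end{Prop}

\begin{proof}
Since $Q_j(N)=0$, this is clear if $G$ is not exceptional. In the exceptional case it suffices to show that $Q_j(E)\to Q_j(W_2)$ is split injective.

For $j=1$ we may assume $E=\w{cm}$, as $Q_1(E)=0$ otherwise. This group has one class of reflections $s$. An involution of $D_3$ generates its own centralizer, so $Z_{W_2}(s)=Z_E(s)$. By Proposition \ref{K1}, the generator of $Q_1(E)$ maps to a basis element of $Q_1(W_2)$.

For $j=0$, the quotient of $\ell(W_2)$ by its subgroup $C_3$ is identified with $\ell(E)$. This gives a homomorphism $W_2\to\ell(E)$ extending $\ell|_E$. Let $Q'$ be the cokernel of induction $R(\ell(N))\to R(\ell(E))$, which is free of rank $|\ell(N)|$. We obtain maps $Q_0(E)\to Q_0(W_2)\to Q'$. Their composite is onto, because $E\to\ell(E)$ splits. The rank $\rk K_0(E)-q_0(E)$ of $Q_0(E)$ is $1$ for $C_2$ and $\w{cm}$, and $2$ for $D_2$ and $\w{cmm}$. It equals the rank of $Q'$, so the composite is bijective.
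\end{proof}

\section{K-homology and K-theory for $G$}

In this section we prove Theorem \ref{main}. By Theorem \ref{pimsner} it is enough to treat the right-hand side.

The edge groups of $X$ have free abelian K-groups. So $H_1(X;K_j)$ is free and (\ref{seq}) splits. Together with Proposition \ref{Q}, this gives
\begin{equation}\label{split}
K_0(G)=H_0(X;S)\oplus(\text{free}),\qquad K_1(G)=H_0(X;A)\oplus(\text{free}).
\end{equation}

\subsection{The ranks}

Write $\sum'$ for the sum over the $W_i$, minus the term for $E$ if $G$ is exceptional. By (\ref{transfer}), the system $W\mapsto(M_j)_W$ is a subsystem of $K_j\otimes\Q$. The quotient is $Q_j\otimes\Q$; for $j=1$ this holds because the image of $K_1(N)=A(N)$ has finite index in $A(W)$. Proposition \ref{Q} gives
$$\rk H_0(X;K_j)=q_j(G)+{\sum}'\big(\rk K_j(W)-q_j(W)\big),$$
and shows that $H_1(X;K_j)\otimes\Q$ is the $H_1$ of the subsystem. If $G$ is not exceptional, the latter is the kernel of a map
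$$M_j^{\,r}\oplus\bigoplus_i\ker\big(M_j\to(M_j)_{W_i}\big)\longrightarrow M_j$$
whose cokernel is $(M_j)_G$. Therefore
$$\rk H_1(X;K_j)=q_j(G)+(r-1)k_j+{\sum}'\big(k_j-q_j(W)\big).$$
If $G$ is exceptional, the Euler characteristic gives $\rk H_1(X;K_j)=q_j(G)-\sum'q_j(W)$, which is the same formula. Adding up and using (\ref{q}), we find
$$\rk K_j(G)=q+(r-1)k_{1-j}+{\sum}'\nu_j(W),\qquad \nu_j(W)=\rk K_j(W)+k_{1-j}-q(W).$$
The data of Section 2.3 give the values in Table \ref{nu}.

\subsection{The torsion of $K_1$}

Every element of finite order fixes a vertex of $X$. Abelianizing the Bass-Serre presentation of $G$ and killing these elements gives
$$A(G)\cong H_0(X;A)\oplus\Z^r .$$
So (\ref{split}) yields $\Tors K_1(G)\cong\Tors A(G)$.

Finite subgroups of $GL_2(\Z)$ have exponent dividing $12$. Hence $12H_0(X;A)$ lies in the image of $L$. It follows that $H_0(X;A)$ modulo torsion is finitely generated, and so free. Thus $K_1(G)$ is the direct sum of its torsion subgroup and a free abelian group.

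\subsection{The torsion of $K_0$}\label{torsK0}

Put $\Delta=H_0(X;S)$ and $\Lambda=H_0(X;Y)=\Z[1]\oplus\Z[P/G]$. We have $\Delta\otimes\Q=(M_0)_G$. By Lemma \ref{KN}, the submodule $Y(N)\otimes\Q$ of $M_0$ has a $G$-invariant complement, spanned by $2F-\sigma$ if $\rk L=2$. Hence $\Lambda\to\Delta$ is injective.

We apply Proposition \ref{sat}. On edges $S=J$. At the $m$ vertices with point group $D_4$ we have $S/Y=(J/Y)\oplus(\Z/2)x_W$, and at the other vertices $S=J$. Therefore
$$\Delta/\Lambda=H_0(X;S/Y)=B\oplus(\Z/2)^m,\qquad\text{where } B=H_0(X;J/Y).$$
If $\rk L\le1$ then $B=0$. If $\rk L=2$ then $B$ is generated by $F$, subject to the relations $\det\ell(g)\,F=F$ for $g\in G$ and to the relations (\ref{JY}) at the vertices.

Suppose first that $H\subset SL_2(\Z)$. Then $m=c_0=\delta=0$, and $B$ is $0$ or $\Z$. So $\Delta$ is free, as claimed.

Suppose now that $H\not\subset SL_2(\Z)$. Then $B=\Z/2$ if conditions (i) and (ii) of the Introduction hold, and $B=0$ otherwise. In particular $2\Delta\subset\Lambda$. So $\Delta$ modulo torsion is free of finite rank. Consider the $\Z/2$-linear map
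$$\Phi:\Delta/\Lambda\longrightarrow\Lambda/2\Lambda,\qquad x\longmapsto2x .$$
As $\Lambda$ is torsion-free, $\Tors\Delta$ is killed by $2$ and embeds in $\ker\Phi$. Conversely, if $2x=2y$ with $y\in\Lambda$, then $x-y$ is a torsion element. Hence $\Tors\Delta\cong\ker\Phi$.

Let $\Lambda_0\subset\Lambda/2\Lambda$ be the span of the $y_z$ with $z$ special. It has dimension $c_0$, and it contains every $\Phi(x_W)$. By Lemma \ref{half}, a special $y_z$ is divisible by $2$ in $K_0(G)$, hence in the direct summand $\Delta$. So $\Lambda_0\subset\operatorname{im}\Phi$.

If $B=0$, then $\operatorname{im}\Phi=\Lambda_0$ and $\dim\ker\Phi=m-c_0$. If $B=\Z/2$, then $\operatorname{im}\Phi$ is spanned by $\Lambda_0$ and by
$$\Phi(F)=\sigma=\sum_{\omega\in P/G,\ |\omega|\text{ odd}}y_\omega .$$
This vector lies in $\Lambda_0$ exactly when (iii) holds. In that case $\dim\ker\Phi=m+1-c_0$, and otherwise $\dim\ker\Phi=m-c_0$. In all cases $\dim\ker\Phi=m-c_0+\delta$. In view of (\ref{split}), this completes the proof of Theorem \ref{main}.\hfill$\square$

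\section{Explicit generators in $K_1$}\label{generators}

\subsection{The right-hand side: K-theory}

Let $g\in G$. Let $e\in M_k(C^*(N))$ be a projection, and let $w\in M_k(C^*(N))$ satisfy $ww^*=e$ and $w^*w=geg^{-1}$. Then $wg+1-e$ is a unitary over $C^*_r(G)$. We obtain $[g]$ from $e=w=1$. For a half-turn $z$ we obtain $[z;g]$ from $e=w=\frac{1-z}2$.

Now let $G=\Z^2\rtimes H$ with $H\subset SL_2(\Z)$. The sections (\ref{theta}) form a finitely generated projective Hilbert $C^*(N)$-module, say $eC^*(N)^k$. For $h\in H$, the map $f\mapsto f\circ h^{-1}$ is compatible with the module structure and the inner product up to conjugation by $h$. So it has the form $\xi\mapsto w\,h\xi h^{-1}$, for a unique $w$ as above. We set
$$[\Theta;h]=[wh+1-e].$$

If $g$ fixes $b\in K_0(N)$, choose a vertex $x$ of $X$ and put the coefficient $b$ on every edge of the path from $x$ to $gx$. This defines a cycle $\gamma(g,b)\in H_1(X;K_0)$, which does not depend on $x$.

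\begin{Lem}\label{boundary}
We have $\partial[wg+1-e]=\pm\gamma(g,[e])$.
\end{Lem}

\begin{proof}
If $g$ fixes a vertex, both sides vanish. Otherwise $N\langle g\rangle\cong N\rtimes\Z$ acts on the axis of $g$ with all stabilizers equal to $N$. By naturality we may work with this action, for which (\ref{seq}) is the Pimsner-Voiculescu sequence. Let $V$ be the unilateral shift. In the Toeplitz extension of \cite{PV}, our unitary lifts to the isometry $wg\otimes V+(1-e)\otimes1$. The defect projection of this isometry is $e\otimes(1-VV^*)$, so the index is $\pm[e]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gens}]
(a) By Proposition \ref{K1}, $U$ contains $H_0(X;K_1)=\ker\partial$. By Proposition \ref{Q}, $H_1(X;K_0)=H_1(X;S)$. The stabilizer of the class of $z$ in $P$ is $NZ_G(z)$, and $N$ acts trivially on $X$. Hence
\begin{equation}\label{HY}
H_1(X;Y)=H_1(G\backslash X)\oplus\bigoplus_{z\in P/G}H_1(Z_G(z)\backslash X).
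\end{equation}
A group acting on a tree maps onto the first homology of the quotient graph. So, by Lemma \ref{boundary}, the group (\ref{HY}) is generated by the $\partial[g]$ and the $\partial[z;g]$ with $z$ a half-turn. If $s$ is a reflection, then $Z_G(s)$ has finite linear part and fixes a vertex, so $\partial[s;g]=0$. Thus $\partial U=H_1(X;Y)$. We saw in Section \ref{torsK0} that $H_0(X;Y)\to H_0(X;S)$ is injective. It follows that
$$K_1(G)/U\cong H_1(X;S/Y).$$

If $G$ is not exceptional, this group is free, because $S(N)/Y(N)$ is $\Z$ or $0$. If $G$ is exceptional it vanishes. Indeed $S(E)/Y(E)=0$ unless $E=\w{cmm}$, and then it is $(\Z/2)F$ and injects into $S(\w{p6m})/Y(\w{p6m})$ by (\ref{JY}).

Rationally, $S/Y$ is the system of coinvariants of $H_2(L;\Q)$. So the rank is the dimension of $H_1(H;H_2(L;\Q))$. This space is $H_3(G;\Q)$ by the Hochschild-Serre spectral sequence, since $H$ acts on a tree with finite stabilizers.

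(b) A group $\Gamma$ acting on $X$ with finite stabilizers satisfies $H_1(\Gamma\backslash X)=A(\Gamma)$. This applies to $H$ and to each $Z_G(z)$. In the present case $S/Y$ is the constant system $\Z$, generated by $[\Theta]$. So $K_1(G)/U\cong H_1(G\backslash X)=A(H)$, and by Lemma \ref{boundary} the class $[\Theta;t_k]$ corresponds to $\pm t_k$.

If $\eps\in H$, the vertex groups are of type $\w{p2}$, $\w{p4}$ or $\w{p6}$, and have $K_1=0$. Then $\partial$ maps $U$ isomorphically onto (\ref{HY}), and Lemma \ref{boundary} gives the basis.

(c) We have $A(SL_2(\Z))=0$. The half-turns of $SA$ are conjugate to $\eps$ or to $u\eps$. The centralizer of $\eps$ is $SL_2(\Z)$. The map $\ell$ identifies the centralizer of $u\eps$ with the stabilizer $\Gamma_0(2)$ of $u$ modulo $2$. Now $\Gamma_0(2)/\langle\eps\rangle$ is the free product of $\langle T\rangle$ and the group of order $2$ generated by $\left(\begin{smallmatrix}1&-1\\2&-1\end{smallmatrix}\right)$. So $A(\Gamma_0(2))\cong\Z$ is generated by $T$. Since $T$ fixes $u$, it commutes with $u\eps$ in $SA$, and (b) applies.
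\end{proof}

\subsection{The left-hand side: equivariant K-homology}

Let $g$ have infinite order and commute with an involution $z$, and put $\Gamma=\langle g\rangle\times\langle z\rangle$. Then $K_1^\Gamma(\underline E\Gamma)=K_1(S^1)\otimes R(C_2)$, and $\mu_1^\Gamma$ sends $[S^1]\otimes\mathrm{sgn}$ to $\pm[z;g]$. By naturality, the image of $[S^1]\otimes\mathrm{sgn}$ in $K_1^G(\underline EG)$ is matched with $\pm[z;g]$ by $\mu_1^G$. Classes built in this way from centralizers were studied rationally by Matthey \cite{Ma}. Theorem \ref{gens}(c) now gives:

\begin{Cor}
The group $K_1^{SA}(\underline ESA)$ is generated by the class $[S^1]\otimes\mathrm{sgn}$ induced from the subgroup $\langle T\rangle\times\langle u\eps\rangle$.\hfill$\square$
\end{Cor}

\section{K-homology and K-theory for $\Z^2\rtimes H$, and examples}\label{examples}

\begin{Cor}\label{semidirect}
Let $G=\Z^2\rtimes H$, with $H$ any subgroup of $GL_2(\Z)$. Then
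$$\Tors K_0(G)\cong\begin{cases}(\Z/2)^{m-1}&\text{if }m\ge1,\\
\Z/2&\text{if $H\not\subset SL_2(\Z)$ and $H$ has no element of order }2,\\
0&\text{otherwise.}\end{cases}$$
Moreover $\Tors K_1(G)\cong\Tors(\Z^2/L_0)$. Here $L_0$ is generated by the subgroups $(h-1)\Z^2$ for $h\in H$, and by the vectors $n$ such that some $(n,h)\in G$ has finite order. In particular $K_1(G)$ is free if $H\cap SL_2(\Z)$ has torsion.
\end{Cor}

\begin{proof}
If $\eps\notin H$, then $P=\emptyset$ and $m=c_0=0$. In this case $\delta=1$ means that $H\not\subset SL_2(\Z)$ and that $H$ contains no reflection.

Let $\eps\in H$. Then $P=(\Z/2)^2$ with the linear action, so (ii) holds. If $m=0$, no half-turn is special by Lemma \ref{half}. Then (iii) fails and there is no torsion. If $m\ge1$, some $W_i$ is $\w{p4m}$, and its two fixed points in $P$ are special. The $G$-orbits have sizes $(1,3)$ or $(1,1,2)$. In the second case the character $\psi$ extends to $G$ and is $-1$ on the orbit of size $2$, so this orbit is not special. In both cases $c_0=2$ and $\delta=1$.

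Finally $A(G)=(\Z^2/L_0)\oplus A(H)$, and $A(H)$ is free. If $h\ne1$ is a rotation of finite order, then every $(n,h)$ has finite order.
\end{proof}

\begin{Cor}\label{modular}
Let $H\subset SL_2(\Z)$ and $G=\Z^2\rtimes H$. Write $\bar H$ as the free product of a free group of rank $r$, of $e_2$ copies of $C_2$ and of $e_3$ copies of $C_3$.
\begin{enumerate}
\item If $\eps\in H$, and $c$ is the number of $H$-orbits in $(\Z/2)^2$, then
$$K_0(G)=\Z^{2+c+4e_2+6e_3},\qquad K_1(G)=\Z^{6r-4+c+e_2+2e_3}.$$
\item If $\eps\notin H$ and $e_3\ge1$, then $K_0(G)=\Z^{2r+8e_3}$ and $K_1(G)=\Z^{2r}$.
\item If $H$ is torsion-free, then $K_0(G)=\Z^{2r+d}$ and $K_1(G)=\Z^{2r}\oplus(\Z^2)_H$.
\end{enumerate}
For every $\theta\in\R$, the crossed product $A_\theta\rtimes_rH$ of the rotation algebra by the standard action of $H$ has the same K-groups.
\end{Cor}

\begin{proof}
The formulas follow from Theorem \ref{main} and Corollary \ref{semidirect}. The algebra $A_\theta\rtimes_rH$ is the reduced $C^*$-algebra of $G$ twisted by a cocycle homotopic to the trivial one. For a group satisfying BC with coefficients, homotopic cocycles give isomorphic K-groups \cite[Corollary 1.11]{ELPW}.
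\end{proof}

If $H$ has finite index, then $e_2$ and $e_3$ count the elliptic points of the modular curve, and $r+1$ is twice its genus plus the number of cusps. For $SA$ we have $(r,e_2,e_3,c)=(0,1,1,2)$, and for $\Gamma(2)$ we have $(2,0,0,4)$. For $GA=\w{p4m}*_{\w{cmm}}\w{p6m}$, Theorem \ref{main} gives $n_0=3+5+5-2=11$ and $n_1=3-6+2+3-2=0$. These values agree with \cite{FPV}. For $n\ge3$ the group $\Gamma(n)$ is free, with coinvariants $(\Z/n)^2$.

\begin{Ex}[Unbounded torsion]
Let $n$ be a product of $k\geq 1$ distinct odd primes, and let $H=\Gamma(n)D_4$. For each of the $2^k$ square roots $a$ of $1$ modulo $n$, choose $g_a\in SL_2(\Z)$ congruent to the scalar matrix $a$. Then $g_aD_4g_a^{-1}\subset H$. Since $D_4$ is its own normalizer in $GL_2(\Z)$, the subgroups attached to $a$ and $b$ are conjugate in $H$ only if $a=\pm b$. So $m\ge2^{k-1}$, and $K_0(\Z^2\rtimes H)$ contains $(\Z/2)^{2^{k-1}-1}$.
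\end{Ex}

\begin{Ex}[A non-split group]
The preimage of $\Pi$ in $GA$ is an amalgam $W*_EW'$ of two copies of $\w{p6m}$. We may take $E=\Z^2\rtimes\langle\eps,\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\rangle$. The translation $\tau$ by $(\frac12,\frac12)$ normalizes $E$. Hence $G=\langle W,\tau W'\tau^{-1}\rangle$ is again an amalgam over $E$, with $L=\Z^2$ and $\bar H=\Pi$. It has index $8$ in $\frac12\Z^2\rtimes GL_2(\Z)\cong GA$.

The two factors have different fixed points in $P$, so $G$ is transitive on $P$. Thus $q=2$, $m=c_0=0$ and $\delta=1$. Also $A(G)=0$. We get $K_0(G)=\Z^{10}\oplus\Z/2$ and $K_1(G)=0$. The split group $W*_EW'$ has the same vertex and edge groups, but its $K_0$ is $\Z^{11}$.
\end{Ex}

\begin{Ex}[A non-zero differential]\label{d3}
Let $H$ be the kernel of $GL_2(\Z)\to GL_2(\Z/2)$, and let $G=\Z^2\rtimes H$. Then $\bar H=C_2*C_2*C_2$ is the reflection group of an ideal triangle. The three groups $W_i$ are of type $\w{pmm}$, and $q=5$. So $K_0(G)=\Z^{17}$ and $K_1(G)=\Z^2$.

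By the Mayer-Vietoris sequence, $H_0^{\mathfrak F}(\underline EG;R)$ is the sum of three copies of $K_0(\w{pmm})$ amalgamated over $Y(N)=\Z^5$. Each copy contains a half of $\sigma$, which is not in $Y(N)$. The differences of these halves are non-zero elements of order $2$. Since $K_0(G)$ is torsion-free, the map $H_3^{\mathfrak F}\to H_0^{\mathfrak F}$ in (\ref{mislin}) is not zero.
\end{Ex}

\end{document}
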